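\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\bC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{On the generic number of $k$-th powers of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\"oberg, Ottaviani and Shapiro proved that a general complex form of degree $kd$ in $n+1$ variables is a sum of $k^n$ $k$-th powers. We find the exact number of summands for $d\ge C_kn$ if $k\ge4$, and for $d\ge C_3n^2$ if $k=3$. It is the number given by counting parameters, as Ottaviani conjectured. In four or more variables this was previously known for $d$ exponential in $n$. For arbitrary $d$ we show that the count is correct up to a factor $k(1+k/n)$.
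\end{abstract}

\maketitle

\section{Introduction}

Our subject is the weak Waring problem for the ring $S=\bC[x_0,\ldots,x_n]$, in the sense of \cite{FOS}. Write $S_d$ for the space of forms of degree $d$.

\begin{problem}\label{prob}
Find the least number $\rk_k(n,d)$ such that a general form in $S_{kd}$ is a sum of that many $k$-th powers of forms in $S_d$.
\end{problem}

Put $N_j=\dim S_{jd}=\binom{jd+n}{n}$, $m=N_1$ and $N=N_k$. Since $N_j/m=\prod_{i=1}^n\frac{jd+i}{d+i}$, we have
\begin{equation}\label{eq:ratio}
j^n\exp\Bigl(-\frac{j-1}{2j}\cdot\frac{n(n+1)}d\Bigr)\le\frac{N_j}m\le j^n .
\end{equation}
Counting parameters gives $\rk_k(n,d)\ge\lceil N/m\rceil$, and the main theorem of \cite{FOS} is the bound $\rk_k(n,d)\le k^n$. The two bounds agree when $N/m>k^n-1$, which for $k\ge3$ requires $d>nk^{n-1}$. The case $d=1$ is the Alexander--Hirschowitz theorem \cite{AH}. For $k\ge3$ and $d\ge2$, G.~Ottaviani conjectured that the lower bound is always the answer, see \cite[Conjecture 1.2]{LORS}.

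The conjecture was proved for $n=1$ by Lundqvist, Oneto, Reznick and Shapiro \cite{LORS}, and for $n=2$ by Dinh and H\`a \cite{DH}. For arbitrary $n$, Casarotti and Postinghel \cite{CP} proved non-defectivity in a range below the generic rank, and a theorem of Taveira Blomenhofer and Casarotti \cite{BC} gives $\rk_k(n,d)\le N/m+m$. The latter bound is weaker than $k^n$ once $m\ge k^n$. Brosch and Shapiro \cite{BS} extended the bound $k^n$ from general forms to all forms. For $n\ge3$ we know of no infinite family in the literature for which the conjecture is proved, other than the range $N/m>k^n-1$.

\medskip
We replace this exponential threshold by a linear one, or a quadratic one for cubes.

\begin{theorem}\label{th:main}
For every $k\ge3$ there is a constant $C_k$ such that
$$\rk_k(n,d)=\left\lceil\binom{kd+n}{n}\Big/\binom{d+n}{n}\right\rceil$$
for all $n\ge1$ and all $d\ge C_kn$ if $k\ge4$, and for all $n\ge1$ and all $d\ge C_3n^2$ if $k=3$.
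\end{theorem}

When $d/n$ is bounded, this number is exponentially smaller than $k^n$. We do not prove the conjecture for smaller $d$, see Remark 1 in \S~3. There we have the following estimate.

\begin{theorem}\label{th:all}
For all $k\ge2$ and $n,d\ge1$ one has $\rk_k(n,d)\le\lceil k(1+k/n)\,N/m\rceil$.
\end{theorem}

\section{Infinitesimal reformulation and proof}

Put $V=S_{kd}$. By Terracini's lemma, $\rk_k(n,d)\le s$ if and only if the space
$$\Sigma=g_1^{k-1}S_d+\dots+g_s^{k-1}S_d$$
equals $V$ for general $g_i\in S_d$, see \cite[Theorem 3]{FOS}. Set $\nu=n$ if $k=3$ and $\nu=1$ if $k\ge4$. We shall prove the following statement.

\begin{theorem}\label{th:rank}
For every $k\ge3$ there are $C$ and $n_0$ with the following property. If $n\ge n_0$ and $C\nu n\le d\le n^2k^n$, then $\dim\Sigma=\min(sm,N)$ for every $s$ and general $g_1,\ldots,g_s$.
\end{theorem}

Theorem~\ref{th:main} follows with $C_k=\max(C,n_0k^{n_0})$. Indeed, in the cases not covered by Theorem~\ref{th:rank} we then have $d>n^2k^n$. So $N/m>k^n-1$ by \eqref{eq:ratio}, and \cite{FOS} applies.

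The plan is as follows. If Theorem~\ref{th:rank} fails, a general hyperplane containing $\Sigma$ has a contact locus of positive dimension, cf.\ \cite{CC}. A degree computation shows that its tangent space $A\subset S_d$ at $g=g_1$ is not too small. We then construct a small space $Z\subset V$ which accounts for most of $g^{k-3}A^3$ and stays fixed under most deformations. Differentiating puts a product of spaces of forms into $Z$ modulo $g$, and the Brunn--Minkowski inequality shows that this product is too large. The construction of $Z$ is an approximate version of the stationarity argument of \AA dlandsvik \cite{Ad} and Nenashev \cite{Ne}, see also \cite{BC}.

For a subspace $X\subset S_D$ put $\phi(X)=\dim X/\dim S_D$. We use the same notation for sets of monomials, which we identify with their exponent vectors. Products and powers of subspaces are spans of products. Let $\Delta\subset\mathbb R^{n+1}$ be the standard simplex with the uniform probability measure.

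\begin{proposition}\label{pr:jensen}
Over any field, a subspace $A\subset S_d$ satisfies $\phi(A^j)\ge\phi(A)^j$. In particular $1-\phi(A^j)\le j(1-\phi(A))$.
\end{proposition}

\begin{proof}
Passing to initial terms, we may assume that $A$ is spanned by monomials. Choose $x\in\Delta$ at random, and then draw variables independently with distribution $x$. By Dirichlet's integral, the product of $D$ draws is a uniformly distributed monomial of degree $D$. Split $jd$ draws into $j$ blocks of length $d$. Given $x$, the blocks are independent and identically distributed. By Jensen's inequality they all lie in $A$ with probability at least $\phi(A)^j$.
\end{proof}

\noindent{\em The contact spaces.} Suppose that $\Sigma\ne V$ for general $g_1,\ldots,g_s$. Over the open set where $\dim\Sigma$ is maximal, the tuples $(\lambda,g_1,\ldots,g_s)$ with $\lambda\in\Sigma^\perp\subset V^\vee$ form a vector bundle. Let $K$ be its function field. From now on $(\lambda,g_1,\ldots,g_s)$ is its generic point, and linear algebra is done over $K$. The symmetric group acts on $K$, fixing $\lambda$ and permuting the $g_i$. Hence renaming the indices does not change the dimension of any space built from these data. We refer to this as {\em symmetry}.

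Derivations of $K$ over $\bC$ act on forms and functionals coefficientwise. They are the tangent vectors of the bundle at its generic point. So $(\mu,\dot g_1,\ldots,\dot g_s)$ equals $(\partial\lambda,\partial g_1,\ldots,\partial g_s)$ for some derivation $\partial$ if and only if
\begin{equation}\label{eq:tan}
\mu(g_i^{k-1}v)+(k-1)\lambda(g_i^{k-2}\dot g_iv)=0\qquad\text{for all $i$ and all }v\in S_d ,
\end{equation}
and every tuple $(\dot g_i)$ occurs. We shall use the following case of the Leibniz rule. If $Z\subset V$ is preserved by $\partial_1,\ldots,\partial_j$ and $l\ge j$, then
\begin{equation}\label{eq:leib}
g^ly\in Z\quad\Longrightarrow\quad g^{l-j}\,(\partial_1g)\cdots(\partial_jg)\,y\in Z+(g^{l-j+1}).
\end{equation}
Define
$$T_i^j=g_i^{k-j}S_{jd},\qquad A_i=\{u\in S_d:\lambda(g_i^{k-2}uS_d)=0\},\qquad \Pi=\sum_ig_i^{k-1}A_i .$$
Note that $g_i\in A_i$. Put $a=\dim A_i$, $r=m-a$, $\alpha=a/m$, $\beta=r/m$ and $p=\dim\Pi$.

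\begin{proposition}\label{pr:contact}
{\rm(i)} The functionals $\partial\lambda$ fill $\Pi^\perp$, and $\dim\Sigma=p+sr$.

\noindent{\rm(ii)} For $1\le j\le k$ one has $g_i^{k-j}A_i^j\subset\Pi+T_i^{j-1}$ and $\dim T_i^j/(\Pi\cap T_i^j)\le\beta\sum_{l\le j}lN_l$.

\noindent{\rm(iii)} If $k\ge3$ and $\dim\Sigma<sm$, then $2\le a<m$ and $\frac{m}{4(d+1)}\le p<\alpha N$.
\end{proposition}

\begin{proof}
(i) The bilinear form $\lambda(g_i^{k-2}vv')$ is symmetric with kernel $A_i$. So \eqref{eq:tan} can be solved for all the $\dot g_i$ exactly when $\mu\in\Pi^\perp$. Given a relation $\sum g_i^{k-1}v_i=0$, put $v=v_i$ in \eqref{eq:tan} and sum over $i$. Since the $\dot g_i$ are arbitrary, we get $v_i\in A_i$. Thus $\Sigma/\Pi\cong\bigoplus S_d/A_i$.

(ii) By (i), $\Pi$ is defined over $K_0=\bC(\lambda)$. So it is preserved by the derivations with $\partial\lambda=0$, and for these $\partial g_i$ runs through $A_i$. Applying \eqref{eq:leib} to $g_i^k\in\Pi$ gives the inclusion. The inequality follows from Proposition~\ref{pr:jensen}.

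(iii) By (i) and (ii),
\begin{equation}\label{eq:sr}
sr<N-p\le\beta\sum_{l\le k}lN_l ,
\end{equation}
so $r>0$. By (i) and the hypothesis, $p<sa$. Hence $pr<a(N-p)$, that is, $p<\alpha N$. The $k$-th powers span $V$, while $g_1^k,\ldots,g_s^k$ are generic and do not span $V$. So the latter are independent, which gives $p\ge s$ and $a\ge2$.

It remains to bound $p$ from below. Put $g=g_1$ and $q(v,v')=\lambda(g^{k-2}vv')$. By \eqref{eq:tan}, the functionals $\mu_g=\mu(g^{k-1}\,\cdot\,)$ with $\mu\in\Pi^\perp$ fill the image of $q:S_d\to S_d^\vee$. This image has dimension $r$ and carries the nondegenerate inverse form $q^{-1}$. Let $\mu=\partial\lambda$ and $\mu'=\partial'\lambda$, where $\partial,\partial'$ extend derivations of $K_0$. Such functionals span $\Pi^\perp$. Applying $\partial'$ to $\mu(g^k)=0$ we get
\begin{equation}\label{eq:pair}
q^{-1}(\mu_g,\mu'_g)=-(k-1)\,\mu(g^{k-1}\partial'g)=\tfrac{k-1}k\,(\partial'\mu)(g^k).
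\end{equation}
The right-hand side is a form of degree $k$ in $g$ with coefficients in $K_0$.

The transcendence degree of $K_0(g)$ over $K_0$ is $a\ge2$. So the locus of $[g]$ in $\mathbb P S_d$ over $\overline{K_0}$ has positive dimension. Take a complete curve in it through a general point. Let $\mathcal C$ be its normalization and $b=\deg\OO_{\mathcal C}(1)>0$. On $\mathcal C$ the map $\mu\mapsto\mu_g$ gives an exact sequence
$$0\to\mathcal K\to V^\vee\otimes\OO\to S_d^\vee\otimes\OO(k-1)\to0 .$$
Let $\mathcal E$ be the image of $\Pi^\perp\otimes\OO$, a bundle of rank $r$. By \eqref{eq:pair}, $q^{-1}$ defines a regular, generically nondegenerate pairing $\mathcal E\otimes\mathcal E\to\OO(k)$. Taking its determinant gives $\deg\mathcal E\le krb/2$. So the sheaf $\mathcal Q=(S_d^\vee\otimes\OO(k-1))/\mathcal E$ has degree at least $(k-2)mb/2$.

On the other hand, $\mathcal Q=(\Pi^\vee\otimes\OO)/\mathcal I$, where $\mathcal I$ is the image of $\mathcal K$. Choose coordinates in which the coefficient $c$ of $x_0^{(k-1)d}$ in $g^{k-1}$ is not identically zero on $\mathcal C$. For $F\in V$, divide $c^{d+1}F$ by $g^{k-1}$ as polynomials in $x_0$. The coefficients of the remainder are linear in $F$ and are forms of degree $(k-1)(d+1)$ in $g$. They are sections of $\mathcal K((k-1)(d+1))$ which generate it where $c\ne0$. So the same twist of $\mathcal I$ is generically generated by sections and has nonnegative degree. Thus $\deg\mathcal Q=-\deg\mathcal I\le p(k-1)(d+1)b$. Comparing the two bounds gives $p\ge m/(4(d+1))$.
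\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Inequality \eqref{eq:sr} uses only $\Sigma\ne V$, and it gives $s<\sum_{l\le k}lN_l/m$. For $l\le k$ we have $N_{l-1}/N_l\le\prod_{i=1}^n\frac{l-1+i}{l+i}\le\frac k{k+n}$. So the sum is at most $k(1+k/n)N/m$.
\end{proof}

From now on $k\ge3$ is fixed, $\eta=1/(1000k)$ and $\eps=\eta^3$. We assume that $C\nu n\le d\le n^2k^n$, and that $C$ and $n$ are sufficiently large in terms of $k$. In particular \eqref{eq:ratio} gives $e^{-\eps n}j^nm\le N_j\le j^nm$.

\medskip
\noindent{\em Products of spaces of forms.} We need two lower bounds for products, one for very small spaces and one for the others. In both, subspaces may be defined over any extension field. For the first, put $\rho(X)=(\dim X/m)^{1/n}$. The proof uses compressions as in \cite{GT}. A {\em down-set} is a subset of $\mathbb N^{n-1}$ closed under decreasing coordinates.

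\begin{proposition}\label{pr:crude}
Let $g\in S_d$ be generic and $R=S/(g)$. If $X\subset R_{id}$ and $Y\subset R_{jd}$ are nonzero subspaces and $i+j\le k$, then $\rho(XY)\ge\rho(X)+\rho(Y)-\eps$.
\end{proposition}

\begin{proof}
Grassmann bundles are proper. So the existence of $X,Y$ of given dimensions with $\dim XY$ at most a given number is a closed condition on $[g]$, and we may take $g=x_0^{d-1}x_n-x_1^d$. Setting $x_0=1$ and $x_n=x_1^d$ embeds each $R_D$ in the polynomial ring in $x_1,\ldots,x_{n-1}$. For $D\le kd$ all exponents lie in the down-set
$$\mathcal P=\{\xi\in\mathbb N^{n-1}:\lfloor\xi_1/d\rfloor+\xi_2+\dots+\xi_{n-1}\le kd\}.$$
The initial exponents of $X$ and $Y$ form sets $X_0,Y_0$ of sizes $\dim X,\dim Y$. Their sum $\Omega=X_0+Y_0$ satisfies $\Omega\subset\mathcal P$ and $|\Omega|\le\dim XY$.

Compress in a coordinate direction, that is, replace the intersection of a set with each line in that direction by the initial segment of the same size. The sum of the compressions lies in the compression of the sum, because $|U+U'|\ge|U|+|U'|-1$ for nonempty finite $U,U'\subset\mathbb Z$. So we may assume that $X_0$, $Y_0$ and $\Omega$ are down-sets.

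Let $z(\xi)$ be the number of zero coordinates of $\xi$. Then $\Omega+[0,2]^{n-1}$ has volume $\sum_\Omega2^{z(\xi)}$. The Brunn--Minkowski inequality and the monotonicity of power means give
$$\sum_\Omega2^{z(\xi)}\ge\bigl(|X_0|^{\frac1{n-1}}+|Y_0|^{\frac1{n-1}}\bigr)^{n-1}\ge\tfrac12(\rho(X)+\rho(Y))^nm .$$
Moreover
$$\sum_{\mathcal P}\Bigl(\frac dn\Bigr)^{z(\xi)}\le e^{kn}\sum_{\mathbb N^{n-1}}\Bigl(\frac dn\Bigr)^{z(\xi)}e^{-\frac nd(\lfloor\xi_1/d\rfloor+\xi_2+\dots+\xi_{n-1})}\le e^{kn}d\Bigl(\frac{3d}n\Bigr)^{n-1}\le(3e^k)^nm .$$
H\"older's inequality with exponent $H=\log_2(d/n)$ now yields
$$\rho(X)+\rho(Y)\le2^{1/n}(3e^k)^{1/H}\rho(XY)^{1-1/H}.$$
Since $\rho(XY)\le k$, and $n$ and $H$ are large, the claim follows.
\end{proof}

For larger spaces we cannot afford to lose even a constant factor. We avoid the loss by means of the Jefferson--D'Hondt rounding. The volumes of its cells are known, see \cite{DS}, and we include the short computation. Floors and inequalities of vectors are taken coordinatewise.

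\begin{proposition}\label{pr:round}
Let $X,X'$ be nonempty sets of monomials of degrees $D_1,D_2$. Let $c\ge1$, $0<\tau<1$ and an integer $D$ satisfy $\tau D\ge c(D_1+n+1)$ and $(1-\tau)D\ge D_2+n+1$. Then the proportion of monomials $\gamma$ of degree $D$ with $\gamma\ge\lfloor c\xi\rfloor+\xi'$ for some $\xi\in X$, $\xi'\in X'$ is at least $\phi(X)^\tau\phi(X')^{1-\tau}$.
\end{proposition}

\begin{proof}
For almost all $x\in\Delta$, exactly one of the vectors $\lfloor tx\rfloor$, $t>0$, has degree $D$. Call it $[x]_D$. Then $\lfloor Dx\rfloor\le[x]_D\le(D+n+1)x$.

We claim that $[x]_D$ is uniformly distributed. It depends only on the ray through $x$, so we may take the $x_i$ to be independent standard exponential variables. We have $[x]_D=\gamma$ if and only if $\gamma_i\sigma\le x_i<(\gamma_i+1)\sigma$ for all $i$, where $\sigma=\min_{\gamma_i>0}x_i/\gamma_i$. Summing over the index attaining the minimum, we find the probability
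$$\sum_i\gamma_i\int_0^\infty e^{-D\sigma}(1-e^{-\sigma})^n\,d\sigma ,$$
which does not depend on $\gamma$.

By the Brunn--Minkowski inequality, the points $x=\tau y+(1-\tau)y'$ with $\xi=[y]_{D_1}\in X$ and $\xi'=[y']_{D_2}\in X'$ have measure at least $\phi(X)^\tau\phi(X')^{1-\tau}$. For these $Dx\ge c\xi+\xi'$, and so $[x]_D\ge\lfloor c\xi\rfloor+\xi'$.
\end{proof}

\begin{proposition}\label{pr:sharp}
Let $(j,l)=(3,k-3)$ if $k\ge4$, and let $(j,l)$ be $(1,1)$ or $(2,1)$ if $k=3$. Let $A\subset S_d$ have $\phi(A)=\alpha=1-\beta\ge e^{-\eta n}$, and let $Y\subset A^j$ have codimension at most $\beta e^{-2\eta n}N_j$ in $A^j$. Let $B\subset S_{ld}$ satisfy $1-\phi(B)\le\beta e^{-\eta n}$ if $k\ge4$, and $1-\phi(B)\le\beta/2$ if $k=3$. Then $\phi(YB)\ge\alpha+\alpha\beta/10$.
\end{proposition}

\begin{proof}
Let $A_0,B_0,Y_0$ be the sets of initial monomials in generic coordinates. By Galligo's theorem \cite[\S15.9]{Ei}, the sets $A_0$, $B_0$ and the initial set of $A^j$ are strongly stable. This means that they are closed under replacing $x_i$ by $x_{i-1}$, or equivalently under increasing the partial sums $\sigma_i(\xi)=\xi_0+\dots+\xi_{i-1}$, $1\le i\le n$. Put
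$$\delta=\eps/\nu,\quad D=(j+l)d,\quad\tau=(j+\delta)(d+n+1)/D\le0.76,\quad D_2=\lfloor(1-\tau)D\rfloor-n-1 .$$
Then $0\le ld-D_2\le2\delta d$, so $N_l\le e^{3\delta n}\dim S_{D_2}$. Let $X'$ consist of the monomials of degree $D_2$ whose product with $x_n^{ld-D_2}$ lies in $B_0$. All their multiples of degree $ld$ lie in $B_0$, and
$$\phi(X')\ge1-e^{3\delta n}(1-\phi(B))\ge1-0.51\beta\ge\alpha^{0.51}.$$

We shall find $X$ and $c$ as in Proposition~\ref{pr:round} such that $\phi(X)\ge\alpha(1-\beta/100)\ge\alpha^{1.01}$, and such that $\lfloor c\xi\rfloor$ is divisible by an element of $Y_0$ for every $\xi\in X$. The monomials $\gamma$ counted there are then initial monomials of $YB$. Hence $\phi(YB)\ge\alpha^{0.9}\ge\alpha+\alpha\beta/10$, as required.

First let $\beta\ge k^{-4n}$. Take $D_1=d$ and $c=j+\delta$. Call a coordinate of $\xi$ small if it is less than $j/\delta$, and call $\xi$ typical if it has at most $\eps n$ small coordinates. Prescribing $i\le n$ coordinates leaves at most $(n/d)^im$ monomials of degree $d$. So the proportion of atypical monomials is at most $2^{n+1}(4n/(\delta d))^{\eps n}\le k^{-5n}$.

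The {\em cell} of a typical $\xi\in A_0$ consists of the monomials of degree $jd$ with partial sums $j\sigma_i(\xi)+b_i$, where $0\le b_i<j$, and $b_i=0$ if $\xi_{i-1}$ or $\xi_i$ is small. The cells are disjoint, and each has at least $j^{(1-2\eps)n}$ elements. These elements divide $\lfloor c\xi\rfloor$. Each of them is a product of $j$ elements of $A_0$: the $h$-th factor is obtained from $\xi$ by adding $1$ to those $\sigma_i$ with $b_i\ge h$. So a cell missing $Y_0$ accounts for at least $j^{(1-2\eps)n}$ of the codimension of $Y$. Let $X$ be the set of typical $\xi\in A_0$ whose cell meets $Y_0$. Then
$$\phi(X)\ge\alpha-k^{-5n}-\beta e^{-2\eta n}j^{2\eps n}\ge\alpha(1-\beta/100).$$

Now let $\beta<k^{-4n}$. It suffices to prove $\phi(A^j)\ge\alpha$, for then we can take $X=Y_0$, $D_1=jd$ and $c=1$. Send a monomial $\gamma$ of degree $jd$ to the monomial $\xi$ of degree $d$ with $\sigma_i(\xi)=\lfloor\sigma_i(\gamma)/j\rfloor$. If $\xi\in A_0$, then $\gamma$ is an initial monomial of $A^j$. Put $\omega=\frac{j+1}{2j}$. A run of $h$ equal partial sums of $\xi$ has at most $\binom{h+j-1}h\le j^h\omega^{h-1}$ lifts. So $\xi$ has at most $j^n\omega^{z}$ preimages, where $z$ is the number of zeros among $\xi_1,\ldots,\xi_{n-1}$.

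For fixed $\xi_0$, the vectors $(\xi_1,\ldots,\xi_{n-1})$ with $\xi\notin A_0$ form a down-set $\Omega$, and
$$|\Omega|\le\beta m\le k^{-4n}(3d/n)^n\le(d/2n)^{n-1}.$$
The set of real vectors $x\ge0$ with $\lfloor x+(1-\omega,\ldots,1-\omega)\rfloor\in\Omega$ has volume $\sum_\Omega\omega^z$. Its sum with $[0,1-\omega]^{n-1}$ lies in $\Omega+[0,1]^{n-1}$. For nonempty $\Omega$, the Brunn--Minkowski inequality and \eqref{eq:ratio} give
$$\sum_\Omega\omega^z\le\bigl(|\Omega|^{\frac1{n-1}}-(1-\omega)\bigr)^{n-1}\le|\Omega|\exp\Bigl(-\frac{j-1}{2j}\cdot\frac{2n(n-1)}d\Bigr)\le\frac{|\Omega|N_j}{j^nm}.$$
Summing over $\xi_0$ we get $\codim A^j\le\beta N_j$.
\end{proof}

The last ingredient says that no subspace meets many generic spaces excessively. Let $W$ be a sum of some of the spaces $T_i^j$. A {\em copy} of $W$ is obtained by renaming the indices $i$.

\begin{proposition}\label{pr:spread}
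Let $W_1,\ldots,W_L$ be copies of $W$ with disjoint sets of indices, and let $M\subset V$ be a subspace over any extension of $K$.

\noindent{\rm(i)} If $\phi(W)\le1/200$ and $L\ge n^3$, then $\dim(M\cap W_l)\le\frac1{100}\dim M$ for some $l$.

\noindent{\rm(ii)} If $L\phi(W)\ge n^3/300$, then for some $l$
$$\dim(M\cap W_l)/\dim W\le\phi(M)+\tfrac1{100}\min\bigl(\phi(M),1-\phi(M)\bigr).$$
\end{proposition}

\begin{proof}
The existence of a counterexample $M$ of given dimension is a closed condition on $(W_1,\ldots,W_L)$ in a product of Grassmannians. So it suffices to treat complex subspaces $M$ and one tuple of translates of a general complex value $W^0$ of $W$. In case (i), enlarge $W^0$ so that $1/300\le\phi(W^0)\le1/200$. Put $w=\phi(W^0)$.

Choose the translates independently by the Haar measure on $U(n+1)$. Let $\pi_l$ be the orthogonal projections onto them, for an invariant Hermitian metric. By Schur's lemma, $\sum\pi_l$ has expectation $Lw\cdot\mathrm{Id}$. For independent orthogonal projections with this property, the matrix Chernoff inequality \cite[Theorem 1.1]{Tr} says that all eigenvalues of $\sum\pi_l$ lie between $0.99Lw$ and $1.01Lw$ with probability at least $1-2N\exp(-Lw/30000)$. This is positive, since $\log N=O(n^2)$.

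Fix such a choice. We have $\dim(M\cap W_l)\le\tr(\pi_M\pi_l)=wN-\tr(\pi_{M^\perp}\pi_l)$. The average of this over $l$ is at most $1.01w\dim M$, and at most $wN-0.99w\codim M$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
It suffices to treat $s=\lfloor N/m\rfloor$ and $s=\lceil N/m\rceil$. Suppose that $\dim\Sigma<\min(sm,N)$. Write $g=g_1$, $A=A_1$, $T^j=T_1^j$ and $\theta=\alpha^{1/n}$. Proposition~\ref{pr:contact}(iii) gives $\beta>0$ and $\alpha>1/(4(d+1)k^n)$, so $\theta\ge k^{-3}$.

We call $A$ {\em large} if $\alpha\ge e^{-\eta n}$, and {\em small} otherwise. If $A$ is small, then $1-\theta\ge\eta/2$. A bar denotes the image in $R=S/(g)$. Since $\dim\bar A=a-1\ge a/2$, Proposition~\ref{pr:crude} gives
\begin{equation}\label{eq:powers}
\rho(\bar A^j)\ge j\theta-(2j-1)\eps\qquad(j=1,2,3).
\end{equation}

\smallskip
\noindent{\em Step 1: the space $Z$.} Put $t=\lfloor e^{-3\eta n}(k/2)^n\rfloor$. Choose $n^3$ disjoint sets $J\subset\{2,\ldots,s\}$ of size $t+1$, each with a distinguished element $o$, and let $I$ be their union. Put $P_i=g_i^{k-3}A_i^3+T_i^2$ and $P_o'=A_o^k+T_o^{k-1}$, and define
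$$Z_J=P_o'+\sum_{i\in J\setminus o}P_i,\qquad W_J=T_o^{k-1}+\sum_{i\in J\setminus o}T_i^2,\qquad Z=\bigcap_JZ_J,\qquad W=\sum_JW_J .$$
We have $N_{k-1}+tN_2\le2e^{(\eps-3\eta)n}N$. So Proposition~\ref{pr:contact}(ii) gives $Z_J\subset\Pi+W_J$ and
\begin{equation}\label{eq:W}
\phi(W)\le e^{-2\eta n},\qquad\dim(\Pi+W+T^{k-1})\le p+\beta e^{-2\eta n}N .
\end{equation}
The space $M=Z+\Pi$ equals $\Pi+(M\cap W_J)$ for every $J$. By Proposition~\ref{pr:spread}(i),
\begin{equation}\label{eq:Z}
\dim Z\le2p\le2(k\theta)^nm .
\end{equation}

Let $\DD$ be the space of derivations with $\partial\lambda\perp W$ and $\partial g_i=0$ for $i\in I$. For $i\in I$ they kill the matrix whose kernel is $A_i$, because $T_i^2\subset W$. Therefore {\em $\DD$ preserves $Z$}. By \eqref{eq:tan}, every $\mu\in(\Pi+W)^\perp$ equals $\partial\lambda$ for some $\partial\in\DD$.

Fix $J$. The space $\Pi\cap P_o'$ has codimension at most $\min(\alpha,k\beta)N\le2k\alpha\beta N$ in $\Pi$, by Proposition~\ref{pr:jensen}. Add to it the spaces $\Pi\cap P_i$ one at a time, first for $i\in J\setminus o$ and last for $i=1$. By symmetry the increments of dimension are nonincreasing. So the last is at most $2k\alpha\beta N/(t+1)$, and this bounds the dimension of the image of $\Pi\cap P_1$ in $V/Z_J$.

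Sum over all $J$, and note that $P_1=(\Pi\cap P_1)+T^2$ by Proposition~\ref{pr:contact}(ii). We conclude that the space $Y=\{y\in A^3:g^{k-3}y\in Z+T^2\}$ satisfies
\begin{equation}\label{eq:Y}
\dim A^3/Y\le\alpha\beta\,(2e^{4\eta})^nm .
\end{equation}

\smallskip
\noindent{\em Step 2: the case $k\ge4$.} Let $B=\{\partial g:\partial\in\DD\}$ and $\iota=\dim(\Pi+W+T^1)/(\Pi+W)$. By \eqref{eq:tan}, $\dim B=a+\iota$. By symmetry and \eqref{eq:W},
$$s\iota\ge\dim(\Sigma+W)/(\Pi+W)\ge sr-\beta e^{-2\eta n}N .$$
Hence $1-\phi(B)\le2\beta e^{-2\eta n}$. Since $\DD$ preserves $Z$, rule \eqref{eq:leib} gives
$$YB^{k-3}\subset Z+T^{k-1}.$$

Let $A$ be large. By \eqref{eq:Y} and Proposition~\ref{pr:jensen}, we can apply Proposition~\ref{pr:sharp} to $Y$ and $B^{k-3}$. It gives $\phi(Z+T^{k-1})\ge\alpha+\alpha\beta/10$. But $\phi(Z+T^{k-1})\le\alpha+\beta e^{-2\eta n}$ by \eqref{eq:W}, a contradiction.

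Let $A$ be small. Then $\rho(\bar Y)\ge3\theta-6\eps$ by \eqref{eq:powers} and \eqref{eq:Y}, and $\rho(\bar B)\ge1-\eps$. Proposition~\ref{pr:crude} and \eqref{eq:Z} give
$$3\theta+k-3-2k\eps\le\rho(\bar Y\bar B^{k-3})\le\rho(\bar Z)\le k\theta+\eps .$$
This contradicts $1-\theta\ge\eta/2$.

\smallskip
\noindent{\em Step 3: preparation for $k=3$.} Now no factor $g$ is left to differentiate, so we move elements of $A$ instead. Put $f=\lceil e^{7\eta n}\rceil$. Adjoin to $K$ independent generic elements $u_{i,1},\ldots,u_{i,2f}$ of each $A_i$. Symmetry persists, and now includes permutations of the second index. Put
$$G_{i,l}=T_i^1+g_iu_{i,1}S_d+\dots+g_iu_{i,l}S_d\subset T_i^2,$$
and omit the index $i$ when $i=1$. We make three observations.

(a) Let $M$ be $\Pi$ or $\Pi+W$, and put $\iota_l(M)=\dim(M+G_l)/(M+G_{l-1})$. A derivation of $K$ with $\partial g=0$ and $\partial\lambda=\mu$ extends to the new field, and for each $l$ we may take as $\partial u_l$ any solution of
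$$\mu(gu_lv)+\lambda(g\,\partial u_l\,v)=0\qquad(v\in S_d).$$
If $\mu\perp M+G_{l-1}$, we can therefore arrange that $\partial$ kills $g,u_1,\ldots,u_{l-1}$, and also that it preserves $Z$ when $M=\Pi+W$. The resulting vectors $\partial u_l$ fill a space $B_l(M)$ of dimension $a+\iota_l(M)$.

(b) Let $M\subset V$ be defined without using $u=u_{i,l}$, and let $B'=\{v\in S_d:g_iuv\in M\}$. Differentiate $g_iuv\in M$, moving only $u$ inside $A_i$. This gives
$$g_iA_iB'\subset(M\cap T_i^2)+g_iuS_d .$$

(c) Add $u_1A^2,\ldots,u_fA^2$ to $Y$ one at a time. By symmetry the increments are nonincreasing. So by \eqref{eq:Y} the space $Y_1=\{y\in A^2:u_fy\in Y+u_1A^2+\dots+u_{f-1}A^2\}$ satisfies
\begin{equation}\label{eq:Y1}
\dim A^2/Y_1\le\alpha\beta\,(2e^{-3\eta})^nm .
\end{equation}
We have $u_fY_1\subset Z+\langle g,u_1,\ldots,u_{f-1}\rangle S_{2d}$. Put $B=B_f(\Pi+W)$. Applying the derivations of (a), we get
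\begin{equation}\label{eq:YB}
Y_1B\subset Z+\langle g,u_1,\ldots,u_f\rangle S_{2d}.
\end{equation}

\smallskip
\noindent{\em Step 4: $k=3$ and $A$ is large.} Apply Proposition~\ref{pr:spread}(ii) to $\Pi+W$ and the spaces $T_i^2$, $i\notin I$, of which there are at least $s/2$. By symmetry and \eqref{eq:W},
$$\dim((\Pi+W)\cap T^2)\le(\alpha+\alpha\beta/40)N_2 .$$
Adding $G_f$ to this space increases its dimension by at most $(f+1)r\le\alpha\beta N_2/40$, because $g^2A\subset\Pi$ and $gA^2\subset\Pi+T^1$. So (b), with $u=u_f$ and $M=\Pi+W+G_{f-1}$, gives $\phi(AB')\le\alpha+\alpha\beta/20$. By Proposition~\ref{pr:sharp} this forces $\codim B'>r/2$. Since $\codim B'=\iota_f(\Pi+W)$, observation (a) gives $\codim B<r/2$.

Proposition~\ref{pr:sharp} and \eqref{eq:Y1} now give $\phi(Y_1B)\ge\alpha+\alpha\beta/10$. On the other hand, $A^3\subset\Pi+T^2$. So each $u_lS_{2d}$ adds at most $\codim A^2\le2\beta N_2$ to the dimension of $\Pi+W+T^2$. By \eqref{eq:W} and \eqref{eq:YB} we get $\phi(Y_1B)\le\alpha+2\beta e^{-2\eta n}$, a contradiction.

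\smallskip
\noindent{\em Step 5: $k=3$ and $A$ is small.} Here $1/27\le\theta\le1-\eta/2$. We first show that
\begin{equation}\label{eq:iota}
\iota_l(\Pi)\ge0.9m\quad(1\le l\le2f),\qquad\iota_f(\Pi+W)\ge0.86m .
\end{equation}
Choose $h=\lceil p/(fm)\rceil$ indices outside $I$, beginning with $1$. Start from $\Pi$, and for each of these indices $i$ in turn add $G_{i,0},G_{i,1},\ldots,G_{i,2f}$. The final space $M^*$ has dimension at most $4hfm\le4(p+fm)$.

Consider the step adding $G_{i,l}$, where $l\ge1$. Let $M_0$ be the space obtained before the index $i$ was reached. Proposition~\ref{pr:spread}(ii) and symmetry in the unused indices give $\dim(M_0\cap T_i^2)\le5(\alpha N_2+fm)$. The increment at this step is $\codim B'$, with $B'$ as in (b) for $M=M_0+G_{i,l-1}$. By (b), $\dim A_iB'\le5\alpha N_2+8fm$. If $\dim B'\ge m/10$, then Proposition~\ref{pr:crude} in $S/(g_i)$ gives
$$1+\theta-3\eps\le\max(2\theta,e^{7\eta})+\eps ,$$
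which is false. So all these increments are at least $0.9m$. The case $i=1$ is the first part of \eqref{eq:iota}.

There is room for $n^3$ disjoint copies of $W$ avoiding the $h$ chosen indices. So Proposition~\ref{pr:spread}(i) and symmetry give $\dim(M^*\cap W)\le0.04hfm$. If we start from $\Pi+W$ instead of $\Pi$, no increment grows, and their sum drops by at most $\dim(M^*\cap W)$. At least $hf$ steps have $l\ge f$, so one of them still has increment at least $0.86m$. Omitting earlier summands can only increase an increment. By symmetry, the second part of \eqref{eq:iota} follows.

Repeat (c) with $u_{f+1},\ldots,u_{2f}$ in place of $u_1,\ldots,u_f$. Let $Y_*$ and $B_*$ be the intersections of the two versions of $Y_1$ and of $B$. Then $\dim B_*\ge0.72m$, and $\rho(\bar Y_*)\ge2\theta-4\eps$ by \eqref{eq:powers} and \eqref{eq:Y1}. Thus $\rho(\bar Y_*\bar B_*)\ge1+2\theta-6\eps$. Put $U=\langle u_1,\ldots,u_f\rangle R_{2d}$ and $U'=\langle u_{f+1},\ldots,u_{2f}\rangle R_{2d}$. By \eqref{eq:YB},
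$$\dim\bar Y_*\bar B_*\le\dim\bigl((\bar Z+U)\cap(\bar Z+U')\bigr)\le2\dim Z+\dim(U\cap U').$$

Finally, $\dim(U\cap U')\le\sum_{l\le2f}\dim H_l$, where
$$H_l=\{y\in R_{2d}:u_ly\in\langle u_1,\ldots,u_{l-1}\rangle R_{2d}\}.$$
The derivations of (a) give $H_l\,\overline{B_l(\Pi)}\subset U+U'$, and $\dim(U+U')\le2fN_2$. By \eqref{eq:iota} and Proposition~\ref{pr:crude}, $\rho(H_l)\le2e^{7\eta}-1+3\eps\le1+15\eta$. Hence $\rho(U\cap U')\le1+23\eta$. Together with \eqref{eq:Z} this yields
$$1+2\theta-6\eps\le\max(3\theta,\,1+23\eta)+\eps ,$$
which is impossible for $1/27\le\theta\le1-\eta/2$.
\end{proof}

Theorem~\ref{th:rank} also describes sums of fewer powers.

\begin{corollary}
In the range of Theorem~\ref{th:rank}, all secant varieties of the variety of $k$-th powers in $\mathbb PS_{kd}$ have the expected dimension. If $(s+1)m\le N$, then a general sum of $s$ $k$-th powers determines its $s$ summands up to order.
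\end{corollary}

\begin{proof}
The first claim is Terracini's lemma. By \cite[Theorem 1.5]{MM}, an irreducible nondegenerate variety of dimension $m-1$ in $\mathbb P^{N-1}$ is $s$-identifiable if $(s+1)m\le N$, it is not $(s+1)$-defective, and its Gauss map is generically finite. Here the Gauss map is injective, since $g^{k-1}S_d$ determines $[g]$.
\end{proof}

\section{Final remarks}

\noindent{\bf Remark 1.} Ottaviani's conjecture for all $d\ge2$ is not settled here, and the constants $C_k$ produced by the proof are very large. The main obstacle is Proposition~\ref{pr:contact}(iii). It gives $a>m/(4(d+1)k^n)$, which is useful only when $m$ is much larger than $k^n$. For smaller $d$ one needs another way to exclude contact loci of small dimension.

\medskip
\noindent{\bf Remark 2.} For cubes, the hypothesis $d\ge Cn^2$ is needed only in Step 4. There Proposition~\ref{pr:sharp} is applied to spaces of codimension up to $r/2$, and we need the factor $e^{3\delta n}$ in its proof to be close to $1$. A version of that proposition for $d\ge Cn$ would make the threshold linear for cubes as well.

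\medskip
\noindent{\bf Remark 3.} The maximal rank is at most twice the generic rank \cite{BT}. So in the range of Theorem~\ref{th:main}, {\em every} form of degree $kd$ is a sum of $2\lceil N/m\rceil$ $k$-th powers. For arbitrary $d$, the number $2\lceil k(1+k/n)N/m\rceil$ suffices. When $k$ is fixed and $d/n$ is bounded, both numbers are exponentially smaller than the bound $k^n$ of \cite{BS}.

\begin{thebibliography}{30}

\bibitem{Ad} B.~\AA dlandsvik, Varieties with an extremal number of degenerate higher secant varieties, J. Reine Angew. Math. {\bf 392} (1988), 16--26.

\bibitem{AH} J.~Alexander, A.~Hirschowitz, Polynomial interpolation in several variables, J. Algebraic Geom. {\bf 4} (1995), 201--222.

\bibitem{BT} G.~Blekherman, Z.~Teitler, On maximum, typical and generic ranks, Math. Ann. {\bf 362} (2015), 1021--1031.

\bibitem{BS} D.~Brosch, B.~Shapiro, A uniform bound for sums of powers of complex forms, arXiv:2612.09441.

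\bibitem{CP} A.~Casarotti, E.~Postinghel, Waring identifiability for powers of forms via degenerations, arXiv:2301.05276.

\bibitem{CC} L.~Chiantini, C.~Ciliberto, Weakly defective varieties, Trans. Amer. Math. Soc. {\bf 354} (2002), 151--178.

\bibitem{DH} T.~H.~Dinh, T.~H.~H\`a, Frobenius dilation of Hilbert functions, Demailly's conjecture, and varieties of powers, arXiv:2609.06767.

\bibitem{DS} M.~Drton, U.~Schwingenschl\"ogl, Surface volumes of rounding polytopes, Linear Algebra Appl. {\bf 378} (2004), 71--91.

\bibitem{Ei} D.~Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Graduate Texts in Mathematics {\bf 150}, Springer, 1995.

\bibitem{FOS} R.~Fr\"oberg, G.~Ottaviani, B.~Shapiro, On the Waring problem for polynomial rings, Proc. Natl. Acad. Sci. USA {\bf 109} (2012), 5600--5602, arXiv:1112.1371.

\bibitem{GT} B.~Green, T.~Tao, Compressions, convex geometry and the Freiman--Bilu theorem, Q. J. Math. {\bf 57} (2006), 495--504.

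\bibitem{LORS} S.~Lundqvist, A.~Oneto, B.~Reznick, B.~Shapiro, On generic and maximal $k$-ranks of binary forms, J. Pure Appl. Algebra {\bf 223} (2019), 2062--2079.

\bibitem{MM} A.~Massarenti, M.~Mella, Bronowski's conjecture and the identifiability of projective varieties, Duke Math. J. {\bf 173} (2024), 3293--3316.

\bibitem{Ne} G.~Nenashev, A note on Fr\"oberg's conjecture for forms of equal degrees, C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 272--276.

\bibitem{BC} A.~Taveira Blomenhofer, A.~Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.

\bibitem{Tr} J.~A.~Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. {\bf 12} (2012), 389--434.

\end{thebibliography}
\end{document}
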